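# Two moments of one dataset determine a generic molecule in cryo-EM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mean and covariance of a single cryo-EM dataset determine a generic band-limited volume up to rotation and reflection, when the pose distribution is generic and unknown. The optimal number of images is therefore of order σ⁴, where σ is the noise level. We find the exact ambiguities that appear under in-plane uniformity and under mirror symmetry. With enough radial shells, we also give a polynomial-time inversion procedure. The starting point is Wang's observation that two moments can identify a regression function together with the law of a Berkson error.

## 1. The problem and the results

### 1.1 Model

Let $H_l$ be the real spherical harmonics of degree $l$, with the inner product of the uniform probability measure on $S^2$. Put $V=\bigoplus_{l=0}^LH_l$ and $D(g)f=f\circ g^{-1}$ for $g\in O(3)$. Define $y_l(u)\in H_l$ by $\langle f,y_l(u)\rangle=f(u)$, and let $y=\sum_{l\le L}y_l$.

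A *volume* is a function $F(u)=Ay(u)$, where $A:V\to\mathbb R^K$ is linear. Its coordinates are $K$ spherical shells of the molecule's Fourier transform, made real by adding real and imaginary parts. By the Fourier slice theorem, an image is
$$Y(\varphi)=F(Ru_\varphi)+\sigma\xi(\varphi),\qquad u_\varphi=(\cos\varphi,\sin\varphi,0).\tag{1}$$
The pose $R\in SO(3)$ is unobserved and has unknown law $\rho$. The noise $\xi$ is an independent standard Gaussian in the space of $\mathbb R^K$-valued trigonometric polynomials of degree at most $L$.

Let $x_n$ be the $n$th Fourier coefficient of the clean image $F(Ru_\varphi)$. The first two clean moments are
$$m_n=\mathbb E\,x_n,\qquad M_{n,n'}=\mathbb E\,x_nx_{n'}^*.$$

For $g\in O(3)$, replacing $A$ by $AD(g)^{-1}$ and $R$ by $gR\operatorname{diag}(1,1,\det g)$ leaves the images unchanged. We call such models *equivalent*.

The law of the viewing direction $Re_3$ has harmonic coefficients $\nu_p=\mathbb E\,y_p(Re_3)$. Write $\nu=1+\nu_1+\dots+\nu_{2L}$. The possible $\nu$ form a compact convex semialgebraic set $\mathcal C$, with the uniform density $1$ in its interior. The law $\rho$ is *in-plane uniform* if it is right-invariant under rotations about $e_3$.

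*Generic* means outside the zero set of a nonzero polynomial.

### 1.2 Previous results

- For uniform $\rho$, two moments leave an unknown orthogonal matrix in each degree (Kam [2]). Three moments identify the volume locally [3, 4]. They do so globally under a condition on the shells [5], at the cost of order $\sigma^6$ images.
- Sharon, Kileel, Khoo, Landa and Singer [7] proposed using two moments when $\rho$ is non-uniform, following the cyclic case [6]. They proved uniqueness for *known*, totally non-uniform $\rho$. For unknown $\rho$, they verified by computer that the number of solutions is finite at particular band limits.
- Global uniqueness from two moments is known with extra information: sparsity [9], or *two* datasets, one of which is uniform [8].
- Bendory, Edidin, Katz, Kreymer and Sharon [10] proved recovery from two moments with unknown $\rho$ in the model *without projection*. They call the extension to cryo-EM "a major open question" [10, §5].

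To my knowledge, no global uniqueness theorem was known for two moments of one projected dataset with unknown $\rho$.

### 1.3 New results

Throughout, $L\ge5$.

**Theorem 1 (identifiability).** Let $K\ge 6L-9$, let $(A,\nu)$ be generic, and let $\rho$ be any law with coefficients $\nu$. Let $(A',\rho',\sigma')$ be any model whose images have the same mean and covariance as those of $(A,\rho,\sigma)$. Then $\sigma'=\sigma$ and, up to equivalence,
$$\nu'=\nu,\qquad F'\in\{F,\ 2m_0-F\}.$$

(a) If $m_2\ne0$, then $F'=F$.

(b) If $\rho$ is in-plane uniform, both possibilities occur, and they are inequivalent.

Part (a) covers generic laws on $SO(3)$. It also covers an in-plane uniform specimen imaged at one fixed tilt. In case (b), more than $L$ shells are necessary, so the order of $K$ is optimal there. Section 7 proves these claims.

**Theorem 2 (algorithm).** Suppose $A$ is injective on the even harmonics and on the odd harmonics. This is generic when $K\ge(L+1)(L+2)/2$. Fix $10\le P\le2L$, and let $\nu\in\mathcal C$ be generic among elements of degree at most $P$. Then the uniqueness statements of Theorem 1 hold, including (a).

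Given the exact clean moments, the pair $\{F,2m_0-F\}$ can be computed up to equivalence, and so can $F$ itself if $m_2\neq0$. The computation solves one polynomial system whose size is independent of $K$ and $L$. The rest is linear algebra, with polynomially many arithmetic operations.

Datasets are often augmented with mirrored images [8, 14], which makes $\nu$ even. This destroys some second-order information.

**Theorem 3 (mirror symmetry).** Let $K\ge6L-9$ and let $\rho$ be in-plane uniform. Let $(A,\nu)$ be generic subject to $\nu$ being even. Up to equivalence, the volumes compatible with the two moments are exactly $F_O$ and $2m_0-F_O$. Here $O$ ranges over a copy of $O(3)$, and the pairwise inequivalent volumes $F_O$, defined in (8), differ from $F$ only in degree one.

Put $d(A',A)=\min_{g\in O(3)}\|A'-AD(g)\|$, using the Frobenius norm.

**Theorem 4 (sample complexity).** Let $K\ge6L-9$ and let $(A,\nu)$ be generic. Observe $N$ independent images. Assume that $\sigma\ge1$ and a bound on $\|A\|$ are known. The constants below do not depend on $N$ or $\sigma$.

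(a) If $m_2\ne0$, the minimum distance estimator satisfies $\mathbb E\,d(\hat A,A)^2\le C\sigma^4/N$.

(b) Every estimator has squared-error risk at least $c\min(1,\sigma^4/N)$ at $(A,\rho)$ or at a nearby model $(A',\rho)$.

(c) If $\rho$ is in-plane uniform, the bound in (a) holds for the distance to the nearer of $F$ and $2m_0-F$. No test distinguishes these two volumes using $o(\sigma^6)$ images.

**Scope.** We do not treat $L\le4$, shifts, or contrast transfer functions. Theorem 2 concerns exact arithmetic, and we make no claim about its conditioning.

### 1.4 The idea

Wang [1] studies $Y=g(Z+\delta)+\varepsilon$, where the Berkson error $\delta$ is independent of the nominal design point $Z$. The first conditional moment confounds $g$ with the law of $\delta$. The second contains the same unknowns in a different combination, and can separate them. He then estimates both by minimum distance.

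Model (1) is a Berkson model: the nominal design point is $u_\varphi$ and the actual one is $Ru_\varphi$. We extract from the second moment three matrices that contain the same block of $A$, but weight the harmonics of $\nu$ differently. Comparing them separates the top degrees of $A$ from $\nu$ (§3). The lower degrees then follow by linear algebra (§4).

We use standard semialgebraic geometry [12]. In particular, a semialgebraic null set lies in the zero set of a nonzero polynomial.

## 2. Structure of the moments

Expand $y_l(u_\varphi)=\sum_nw_{l,n}e^{in\varphi}$. The vector $w_{l,n}\in H_l^{\mathbb C}$ has weight $n$ under rotations about $e_3$. Put
$$w_n=\sum_lw_{l,n},\qquad b_{l,n}=\|w_{l,n}\|^2/(2l+1).$$
The addition theorem gives $\sum_nb_{l,n}e^{in\psi}=P_l(\cos\psi)$, where $P_l$ is the Legendre polynomial. Recall [13] that $P_l=C_l^{1/2}$, $P_{l+1}'=C_l^{3/2}$, and
$$C_l^{a}(\cos\psi)=\sum_{r=0}^l\frac{(a)_r(a)_{l-r}}{r!\,(l-r)!}\,e^{i(l-2r)\psi}.\tag{2}$$
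Thus $w_{l,n}\ne0$ exactly when $|n|\le l$ and $n\equiv l\pmod 2$. For $n\ge 0$, the vector $w_n$ lies in the complexification of
$$V_n=H_n\oplus H_{n+2}\oplus\cdots\subset V.$$

Since $x_n=AD(R)w_n$, we have
$$G_n:=M_{n,n}=AQ_n(\nu)A^T,\qquad Q_n(\eta)=\int_{SO(3)}\eta(Re_3)\,D(R)w_nw_n^*D(R)^T\,dR.$$
We regard $Q_n$ as an operator on $V_n^{\mathbb C}$, with blocks $Q_n^{l,j}:H_j^{\mathbb C}\to H_l^{\mathbb C}$. It is linear and equivariant in $\eta$, and $Q_n(1)=\bigoplus_lb_{l,n}I$.

The substitution $R\mapsto R\operatorname{diag}(1,-1,-1)$ shows that $Q_n(\eta)$ is real for even $\eta$ and imaginary for odd $\eta$. Put $B_n=\operatorname{Re}Q_n$. Also, $m_0=\sum_{l\le L}P_l(0)A\nu_l$. Most of the proof uses only the polynomial map
$$\Phi(A,\nu)=(m_0,G_0,\dots,G_L).$$

We need three standard facts about representations.

**(R1)** The space $H_l^{\mathbb C}$ is the space of binary forms of degree $2l$ in $s,t$, where $s^{l+n}t^{l-n}$ has weight $n$. Moreover,
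$$\operatorname{Hom}(H_j,H_l)\cong H_l\otimes H_j\cong\bigoplus_{p=|l-j|}^{l+j}H_p.$$
Projection onto $H_{l+j-r}$ is the $r$th transvectant. For $r=0$ this is the product of forms, and for $r=1$ it is their Jacobian.

**(R2)** Suppose $z\in(H_l\otimes H_j)^{\mathbb C}$ has weight zero and $H_p$-component $c\,y_p(e_3)$. Then $\int\eta(Re_3)\,R\cdot z\,dR=c\eta$ for $\eta\in H_p$. In particular, $Q_n^{l,j}(\nu)$ involves only $\nu_p$ with $p\le l+j$.

**(R3)** If $j\le n\le l$ and $n\equiv l\pmod 2$, then $w_{l,n}w_{j,j}^*$ has a nonzero component in every $H_p$ with $l-j\le p\le l+j$. Indeed, its $r$th transvectant is a nonzero multiple of $t^{2j-r}\partial_s^r(s^{l+n}t^{l-n})$, and $r\le2j\le l+n$.

It follows that
$$\mathcal T_l(\eta):=Q_l^{l,l}(\eta)/b_{l,l}$$
is an isomorphism from $\bigoplus_{p\le2l}H_p$ onto the Hermitian operators on $H_l^{\mathbb C}$. It maps the even degrees onto the real symmetric operators. It maps $1$ to $I$, and positive degrees to traceless operators.

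**Lemma 1.** Fix $l\ge4$. For $p\le2l$ there are vectors $q(p)=(q_0(p),q_1(p),q_2(p))$, with $q_0(p)=1$, such that
$$Q_{l-2k}^{l,l}(\eta)/b_{l,l-2k}=q_k(p)\,\mathcal T_l(\eta)\qquad(\eta\in H_p,\ k=0,1,2).$$
If $p\notin\{0,2\}$, then $\mathbf 1=(1,1,1)$, $q(2)$ and $q(p)$ are linearly independent.

*Proof.* Let $J_3,J_\pm$ be the angular momentum operators on $H_l^{\mathbb C}$. Polynomials in $J_3$ of degree at most $p$ lie in the components of $\operatorname{End}(H_l^{\mathbb C})$ of degree at most $p$. Different components are orthogonal.

Hence the weight-zero vector of the $H_p$-component is $\tau_p(J_3)$, where $\tau_p$ is the degree-$p$ orthogonal polynomial for counting measure on $\{-l,\dots,l\}$. By (R2), the stated identity holds with $q_k(p)=\tau_p(l-2k)/\tau_p(l)$.

Put $a=2l$ and $\lambda=p(p+1)$. The formula for Hahn polynomials [13] gives $q_k(p)={}_3F_2(-p,p+1,-2k;1,-a;1)$. Explicitly,
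$$q_1=1-\frac{2\lambda}a+\frac{\lambda(\lambda-2)}{2a(a-1)},$$
$$q_2=1-\frac{4\lambda}a+\frac{3\lambda(\lambda-2)}{a(a-1)}-\frac{2\lambda(\lambda-2)(\lambda-6)}{3a(a-1)(a-2)}+\frac{\lambda(\lambda-2)(\lambda-6)(\lambda-12)}{24a(a-1)(a-2)(a-3)}.$$
We have $q_1(2)\ne1$ and $(q_2(2)-1)/(q_1(2)-1)=2(a-4)/(a-2)$. So the three vectors are independent exactly when the following expression is nonzero, where $z=\lambda-2$:
$$q_2-1-\frac{2(a-4)}{a-2}(q_1-1)=\frac{\lambda(\lambda-6)\,[z^2-(16a-38)z+48(a-1)(a-3)]}{24a(a-1)(a-2)(a-3)}.$$
One quarter of the discriminant of the bracket is $(4a-14)^2+21$. For $a\ge8$, this lies strictly between $(4a-14)^2$ and $(4a-13)^2$. So the bracket has no integer root. ∎

**Lemma 2.** For $l\ge4$ there is $h\in H_2$ such that $\Theta=\mathcal T_l(h)$ has simple spectrum and
$$\dim\{S\in\operatorname{End}(H_l):S^T=-S,\ [S,\Theta]\in\mathcal T_l(H_2)\}\le3.$$

*Proof.* The five-dimensional space $\mathcal T_l(H_2)$ contains $Z=J_3^2-l(l+1)/3$ and $W=J_+^2+J_-^2$. Take $\Theta=Z+\beta W$ with $\beta\ne0$ small.

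In the standard weight basis $(v_m)$, this operator splits by the parity of $m$ into two tridiagonal matrices with nonzero off-diagonal entries. Each has simple spectrum. Their spectra are disjoint at $\beta=0$, and hence for small $\beta$.

Both $Z$ and $W$ commute with the involution $v_m\mapsto v_{-m}$, and $Z$ has simple spectrum on its fixed space. So $\Theta$ has eigenvectors tending to $v_0$ and $(v_1+v_{-1})/\sqrt2$ as $\beta\to0$. At these two vectors, the quadratic forms of $(Z,W)$ take the linearly independent values
$$\big(-l(l+1)/3,\ 0\big),\qquad\big(1-l(l+1)/3,\ l(l+1)\big).$$
The quadratic form of $[S,\Theta]$ vanishes at every eigenvector of $\Theta$. For small $\beta$, this imposes two independent conditions on $\mathcal T_l(H_2)$.

Finally, $S\mapsto[S,\Theta]$ is injective on real skew operators, because $\Theta$ is real symmetric with simple spectrum. ∎

**Lemma 3.**

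(a) Fix $n\ge2$. For $k\in\{n,n-2\}$ and $\eta\in H_2$, the map $Q_k^{n+2,n}(\eta)/b_{n,k}$ is $\gamma_k$ times multiplication by the binary form $\eta$, and $\gamma_n\ne\gamma_{n-2}$.

(b) For $n\ge1$ and $\eta\in H_3$, the map $Q_n^{n+2,n}(\eta)$ is a fixed nonzero multiple of $\operatorname{Jac}(\eta,\cdot)$.

*Proof.* By (R1), equivariance determines both maps up to a constant. Part (b) then follows from (R2) and (R3).

For (a), view harmonics as homogeneous polynomials on $\mathbb R^3$. The operator $\partial_3^2$ is the weight-zero vector in the $H_2$-component of $\operatorname{Hom}(H_{n+2},H_n)$. By (R2), $\gamma_kb_{n,k}$ therefore equals $w_{n,k}^*\partial_3^2w_{n+2,k}$, up to a nonzero factor independent of $k$.

This number is the $k$th Fourier coefficient of $\psi\mapsto(\partial_3^2y_{n+2}(u_\psi))(u_0)$. The polynomial $y_{n+2}(u)$ is proportional to $|x|^{n+2}P_{n+2}(u\cdot x/|x|)$. Differentiating shows that our function of $\psi$ is proportional to
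$$(n+2)P_{n+2}(\cos\psi)-\cos\psi\,P_{n+2}'(\cos\psi)=-P_{n+1}'(\cos\psi).$$
By (2), $\gamma_{n-2r}$ is proportional to $(2r+1)(2n-2r+1)$. The values for $r=0,1$ are $2n+1$ and $6n-3$. They differ for $n\ge2$. ∎

**Lemma 4.** Let $\mathcal J(\varepsilon)$ be a smooth family of linear maps between finite-dimensional spaces. For small $\varepsilon\ne0$,
$$\dim\ker \mathcal J(\varepsilon)\le\dim\{z\in\ker \mathcal J(0):\mathcal J'(0)z\in\operatorname{im}\mathcal J(0)\}.$$

*Proof.* Suppose $z_\varepsilon\in\ker \mathcal J(\varepsilon)$ tends to $z$ along a sequence $\varepsilon\to0$. Then $\mathcal J(0)z=0$ and $\mathcal J(0)z_\varepsilon/\varepsilon\to-\mathcal J'(0)z$. So every limit of the kernels in a Grassmannian lies in the space on the right. ∎

## 3. The top two degrees

In this section $\nu$ is even, since $B_n$ depends only on its even part. Let $\Omega$ be the open set of such $\nu$, with $\nu_0=1$, for which $B_n(\nu)$ is positive definite for $L-5\le n\le L$.

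For $l\in\{L-1,L\}$, $k\in\{0,1,2\}$ and $n=l-2k$, define the normalized Schur complement
$$\Sigma_{l,k}(\nu)=b_{l,n}^{-1}\Big(\big(B_n(\nu)^{-1}\big)^{l,l}\Big)^{-1}.$$
It is rational and equivariant in $\nu$, and $\Sigma_{l,0}=\mathcal T_l$. Since $B_n(1)$ is block diagonal,
$$\Sigma_{l,k}(1+\varepsilon\eta)=I+\varepsilon\sum_{p\le 2l}q_k(p)\mathcal T_l(\eta_p)+O(\varepsilon^2).\tag{3}$$

Write $\nu=\mu+\nu_{2L}$, where $\mu$ has degree at most $2L-2$. By (R2), $\nu_{2L}$ enters only the $(L,L)$ blocks. Hence $\Sigma_{L-1,k}$ depends only on $\mu$, and
$$\Sigma_{L,k}(\nu)=q_k(2L)\,\mathcal T_L(\nu_{2L})+(\text{a function of }\mu).\tag{4}$$

**Proposition 5.** Let $\nu\in\Omega$ be generic. Suppose $\nu'\in\Omega$ and $T_l\in GL(H_l)$ satisfy
$$T_l\,\Sigma_{l,k}(\nu')\,T_l^T=\Sigma_{l,k}(\nu)\qquad(l=L-1,L;\ k=0,1,2).\tag{5}$$
Then for some $g\in SO(3)$ we have $\nu=D(g)\nu'$ and $T_l=\pm D(g)|_{H_l}$. The two signs need not agree.

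*Proof.* Rotations act on the solutions of (5) by $(T_l,\nu')\mapsto(T_lD(g)^{-1},D(g)\nu')$.

**Step 1. For generic $\mu$, there are finitely many possible $\mu'$ up to rotation.**

Let $l=L-1$ and consider
$$\Psi(T,\mu)=\big(T\Sigma_{l,k}(\mu)T^T\big)_{k=0,1,2}.$$
Its domain is the open set where $T$ is invertible and $B_l,B_{l-2},B_{l-4}$ are positive definite. Let $e$ be the dimension of this domain. The group $SO(3)$ acts freely and preserves the fibres, so the derivative has nullity at least $3$ everywhere.

Let $\mathcal J(\varepsilon)$ be the derivative at $(I,1+\varepsilon h)$, with $h$ from Lemma 2. By (3),
$$\mathcal J(0)(X,\delta)=\Big(X+X^T+\sum_{p\ge2}q_k(p)\mathcal T_l(\delta_p)\Big)_k.$$
By Lemma 1, its kernel consists of the pairs $(S,0)$ with $S$ skew. For these pairs,
$$\mathcal J'(0)(S,0)=\big(q_k(2)[S,\Theta]\big)_k.$$

Suppose this triple lies in the image of $\mathcal J(0)$. For each even $p\ge4$, the independence of $\mathbf 1,q(2),q(p)$ forces the $H_p$-component of $[S,\Theta]$ to vanish. The commutator is symmetric and traceless, so it lies in $\mathcal T_l(H_2)$. Lemmas 2 and 4 now give nullity exactly $3$ for small $\varepsilon\ne0$.

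Thus $\Psi$ has rank $e-3$ outside a proper algebraic subset $\mathcal Z$. This subset is a union of three-dimensional orbits, so $\dim\Psi(\mathcal Z)\le e-4$. Consequently the semialgebraic set $\Psi^{-1}(\Psi(\mathcal Z))$ has empty interior. It is invariant under left multiplication of $T$, so it does not contain $(I,\mu)$ for generic $\mu$.

For such $\mu$, the whole fibre through $(I,\mu)$ is a three-dimensional semialgebraic manifold. Each orbit is open and closed in it. It has finitely many components, and hence finitely many orbits.

**Step 2. For generic $\mu$, each $\mu'$ allows finitely many $T_L$.**

By Lemma 1 with $p=2L$, and by (3) and (4), there are fixed linear combinations $\Gamma_1,\Gamma_2$ of $\Sigma_{L,0},\Sigma_{L,1},\Sigma_{L,2}$ that depend only on $\mu$ and satisfy
$$\Gamma_1(1+\varepsilon h)=I+O(\varepsilon^2),\qquad\Gamma_2(1+\varepsilon h)=\varepsilon\Theta+O(\varepsilon^2).$$
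Here $h$ and $\Theta$ come from Lemma 2 with $l=L$. So for generic $\mu$, the operator $\Gamma_1$ is invertible and $\Gamma_2\Gamma_1^{-1}$ has distinct eigenvalues.

Suppose $T\Gamma_iT^T=\Gamma_i$ for $i=1,2$. Then $T$ commutes with $\Gamma_2\Gamma_1^{-1}$, and so is a polynomial in it. This gives $T\Gamma_1=\Gamma_1T^T$, and hence $T^2=I$. Only finitely many involutions commute with an operator that has distinct eigenvalues.

By (5), $T_L\Gamma_i(\mu')T_L^T=\Gamma_i(\mu)$ for $i=1,2$. So the possible $T_L$ lie in one coset of this finite group.

**Step 3. For generic $\nu$, congruence by $T_L$ preserves $\mathcal H=\mathcal T_L(H_{2L})$.**

Fix a generic $\mu$. Steps 1 and 2 give, up to rotation, a finite list of candidates $(\mu',T_L)$. *This list does not depend on $\nu_{2L}$.* Equation (5) with $l=L$ and $k=0$ requires
$$T_L^{-1}\,\mathcal T_L(\mu+\nu_{2L})\,T_L^{-T}\in\mathcal T_L(\mu')+\mathcal H.$$
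If a candidate does not preserve $\mathcal H$, this confines $\nu_{2L}$ to a proper affine subspace, possibly empty.

By Fubini's theorem, the $\nu$ that admit a solution not preserving $\mathcal H$ form a null set. This set is semialgebraic by the Tarski–Seidenberg theorem, so a generic $\nu$ avoids it.

**Step 4. A real invertible $T$ that preserves $\mathcal H$ equals $cD(g)$, with $c\in\mathbb R$ and $g\in SO(3)$.**

Identify $H_L^{\mathbb C}$ with the symmetric tensors in $(\mathbb C^2)^{\otimes2L}$. Then $\mathcal H^{\mathbb C}$ is the space of fully symmetric tensors in $(\mathbb C^2)^{\otimes4L}$.

Let $x\in H_L^{\mathbb C}$ have distinct tensor entries $x_0,\dots,x_{2L}$. The tensor $x\otimes x$ is fully symmetric exactly when $x_ix_j$ depends only on $i+j$. These equations define the rational normal curve $\{z^{\otimes2L}\}$. So $T$ preserves this curve, and acts on it by some $g\in PSL_2(\mathbb C)$.

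The curve is irreducible and spans the space. Hence $T$ is a scalar multiple of $\operatorname{Sym}^{2L}g$. Since $T$ is real, $g$ commutes with the real structure of the curve, which is the antipodal map of $\mathbb P^1$. The centralizer of that map is $PSU(2)=SO(3)$. The scalar is then real as well.

We may now rotate so that $T_L=cI$. Then $c^2\mathcal T_L(\nu')=\mathcal T_L(\nu)$. Taking traces gives $c^2=1$, and therefore $\nu'=\nu$.

**Step 5. For generic $\nu$, it follows that $T_{L-1}=\pm I$.**

Let $l=L-1$. Since $\nu'=\nu$, equation (5) shows that $T_l$ commutes with $\Sigma_{l,k}\Sigma_{l,0}^{-1}$ for $k=1,2$. We claim that generically only scalars do so. This is a rank condition, so one example suffices.

Choose $\eta\in H_{2l}$ so that $\mathcal T_l(\eta)$ has no zero entry in an eigenbasis of $\Theta$. This is possible because each entry is a nonzero linear functional of $\eta$: by (R1), it pairs $\eta$ with a product of two nonzero binary forms. Only scalars commute with both $\Theta$ and $\mathcal T_l(\eta)$.

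At $\nu=1+\varepsilon(h+\eta)$,
$$\varepsilon^{-1}\big(\Sigma_{l,k}\Sigma_{l,0}^{-1}-I\big)\longrightarrow(q_k(2)-1)\Theta+(q_k(2l)-1)\mathcal T_l(\eta).$$
By Lemma 1, the two limits have the same span as $\Theta$ and $\mathcal T_l(\eta)$. This proves the claim for small $\varepsilon\neq0$. A scalar satisfying (5) is $\pm1$. ∎

## 4. Proofs of Theorems 1 and 3

For a positive definite Hermitian operator $M$ on $V_n^{\mathbb C}$, put $\iota(M)=M|_{H_n}(M^{n,n})^{-1}$. Its $H_n$-block is the identity. Block elimination gives
$$M=\iota(M)\,M^{n,n}\,\iota(M)^*+M^\flat,\tag{6}$$
where $M^\flat$ is supported on $V_{n+2}^{\mathbb C}$ and is positive definite there. Define
$$\iota_n=\iota(B_n),\qquad E_n=\iota(B_{n-2}^\flat)-\iota_n:H_n\to V_{n+2},\qquad\zeta=\iota(Q_1).$$

Call $\nu\in\mathcal C$ *good* if:

- every $B_n(\nu)$ is positive definite;
- Proposition 5 holds for the even part of $\nu$;
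- $E_n$ is injective for $2\le n\le L-2$.

Call it *very good* if, in addition, $Q_1(\nu)$ is positive definite and $\operatorname{Im}\zeta$ is injective.

Goodness is a generic condition on the even part of $\nu$. Indeed, each $B_n$ is positive semidefinite on $\mathcal C$ and nonsingular at $\nu=1$. At $\nu=1+\varepsilon\eta$ with $0\ne\eta\in H_2$, Lemma 3(a) shows that the $H_{n+2}$-block of $E_n$ is
$$\varepsilon(\gamma_{n-2}-\gamma_n)\cdot(\text{multiplication by }\eta)+O(\varepsilon^2).$$
This is injective for small $\varepsilon\ne0$.

A generic $\nu$ is also very good. At $\nu=1+\varepsilon\eta$ with $\eta\in H_3$, Lemma 3(b) shows that the $H_3$-block of $\operatorname{Im}\zeta$ is a nonzero multiple of $\varepsilon\operatorname{Jac}(\eta,\cdot)$, up to $O(\varepsilon^2)$. The Jacobian map is injective on quadratics unless the sextic $\eta$ is a cube.

Define
$$W_n=\operatorname{im}\iota_{n-2}\oplus\operatorname{im}\iota_n\oplus\operatorname{im}E_n\quad(2\le n\le L-2),\qquad W_1=\operatorname{im}(\operatorname{Re}\zeta)\oplus\operatorname{im}(\operatorname{Im}\zeta).$$
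The sums are direct by block triangularity. We have $\dim W_n=6n-1$ for $n\geq 2$, and $\dim W_1=6$.

**Proposition 6.** Let $\nu$ be good, and let $A$ be injective on each of $V_{L-4},V_{L-5},W_2,\dots,W_{L-2}$. Suppose $\nu'\in\mathcal C$ and $\Phi(A',\nu')=\Phi(A,\nu)$. Then, up to equivalence:

(i) $\nu'=\nu$, and there is a sign $\omega$ such that $\omega A'=A$ in all degrees $l\ge2$.

(ii) If $\nu$ is very good and $A$ is also injective on $W_1$, then $F'\in\{F,2m_0-F\}$.

Each listed subspace has dimension at most $\dim V_{L-4}=6L-9$, and lies in $V_0$ or $V_1$. So the hypotheses on $A$ hold generically when $K\ge6L-9$. They also hold for every $A$ that is injective on both $V_0$ and $V_1$.

*Proof.* **Top degrees.** For $n\ge L-5$, the matrix $\operatorname{Re}G_n$ has rank $\dim V_n$ and column space $AV_n$. Therefore $B_n(\nu')$ is positive definite, $A'$ is injective on $V_n$, and $A'V_n=AV_n$.

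For $l\in\{L-1,L\}$, we can thus write $A'=AT$ on $V_{l-4}$, where $T$ is invertible and preserves $V_{l-2}$ and $V_l=H_l$. For $n=l,l-2,l-4$, this gives $TB_n(\nu')T^T=B_n(\nu)$ on $V_n$. Invert this identity and restrict the resulting quadratic forms to $H_l$. The result is (5), with $T_l=T|_{H_l}$.

By Proposition 5, after a rotation, $A'=\pm A$ on $H_L$ and on $H_{L-1}$. The equivalence $g=-I$ changes the sign of the odd degrees and fixes $\nu'$. So we can make both signs equal to one sign $\omega$.

Equality of the complex matrices $G_L$ now gives $\mathcal T_L(\nu')=\mathcal T_L(\nu)$. Hence $\nu'=\nu$, including the odd part. Put $A''=\omega A'$. It has the same matrices $G_n$ as $A$.

**Descent.** Suppose $2\le n\le L-2$ and $A''=A$ on $V_{n+2}$. Put
$$U=A\iota_n,\qquad E=AE_n=A''E_n,\qquad Z=A\iota_{n-2}.$$
The matrix $[Z,U,E]$ has full column rank, since $A$ is injective on $W_n$.

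Apply (6) to $B_n$ and cancel the common term supported on $V_{n+2}$. Equality of $\operatorname{Re}G_n$ shows that $A''\iota_n$ and $U$ have the same column space. So $A''\iota_n=UO$ for some matrix $O$.

Now apply (6) twice to $B_{n-2}$. Equality of $\operatorname{Re}G_{n-2}$ gives
$$Z''\Delta_1Z''^T+(UO+E)\Delta_2(UO+E)^T=Z\Delta_1Z^T+(U+E)\Delta_2(U+E)^T,\tag{7}$$
where $Z''=A''\iota_{n-2}$, and $\Delta_1,\Delta_2$ are positive definite.

Both terms on the left are positive semidefinite. So the columns of $UO+E$ lie in the column space of the right side, that is,
$$UO+E=ZX_1+(U+E)X_2$$
for some $X_1,X_2$. Comparing coefficients of $E$ gives $X_2=I$. Comparing coefficients of $U$ then gives $O=I$. Thus $A''=A$ on $H_n$, and (i) follows by induction.

**Degrees one and zero.** Apply (6) to $Q_1$. As before, $A''\zeta=A\zeta O$, now with $O$ complex. The matrix
$$A\zeta(O-I)=(A''-A)|_{H_1}$$
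is real, so $A\zeta(O-I)=A\bar\zeta(\bar O-I)$. Since $[A\zeta,A\bar\zeta]$ has rank six, $O=I$.

Thus $F'-\omega F$ is constant. Comparing $m_0$ shows that this constant is $(1-\omega)m_0$. This proves (ii). ∎

**Proof of Theorem 1.** The second moment of the $L$th Fourier coefficient of a noisy image is $G_L+\sigma^2I$. In either model, $\operatorname{rank}G_L\le2L+1<K$. So the smallest eigenvalue is $\sigma^2=\sigma'^2$, and the clean moments agree.

The pairs $(A,\nu)$ that violate the hypotheses of Proposition 6(ii) form a semialgebraic null set. That proposition therefore gives the main assertion.

(a) Suppose $F'=2m_0-F$, so that $A'=-A$ in positive degrees. Since $A$ is injective on $V_{L-2}$, equality of $M_{L,L-2}$ shows that
$$\mathbb E\,D(R)\,w_{L,L}w_{L-2,L-2}^*\,D(R)^T$$
is the same under $\rho$ and $\rho'$.

By (R3), for each $2\le p\le2L-2$, the $H_p$-component of $w_{L,L}w_{L-2,L-2}^*$ is a nonzero vector of weight two. So this expectation determines $\mathbb E\,D(R)w_{p,2}$ linearly, for every even $p$ with $2\le p\le L$. It follows that
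$$m_2'=A'\,\mathbb E\,D(R)w_2=-m_2.$$
Since $m_2'=m_2$, we get $m_2=0$.

(b) Under in-plane uniformity, the mean image is the constant $m_0$. Reflecting a random vector about its mean preserves its mean and covariance. So $(2m_0-F,\rho)$ has the same two moments as $(F,\rho)$.

The spherical averages of these volumes differ by $2\sum_{2\le l\le L}P_l(0)A\nu_l$, which is generically nonzero. Hence they are inequivalent. ∎

**Proof of Theorem 3.** Proposition 6(i) applies, and now $Q_1=B_1$. For generic $A$, the map $A\iota_1$ is injective. By (6), equality of $G_1$ is equivalent to
$$\omega A'\iota_1=A\iota_1O,\qquad OB_1^{1,1}O^T=B_1^{1,1}.$$
For such $O$, define $F_O=A_Oy$ by
$$A_O=A+A\iota_1(O-I)\ \text{ on }H_1,\qquad A_O=A\ \text{ on }H_l\ \ (l\ne1).\tag{8}$$
Comparing $m_0$ gives $F'\in\{F_O,2m_0-F_O\}$.

Conversely, each of these volumes has the same $\Phi$ as $F$, and under in-plane uniformity $\Phi$ determines both moments. An equivalence between two volumes $F_O$ must fix the injective maps $A|_{H_L}$ and $A|_{H_{L-1}}$. So it is the identity. ∎

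## 5. Proof of Theorem 2

We reduce to band limit five and then march upward in degree. Frequency marching is used in [3, 5, 10]. Here the kernels of the observed matrices separate the degrees, and Proposition 6 supplies the base case.

Let $U_j=H_j\oplus H_{j-2}\oplus\cdots$, and let $\pi_j$ be the orthogonal projection onto $U_j$.

**Lemma 7.** Let $6\le j\le L$ and $P\ge3$. For generic $\nu$ of degree at most $P$, the real-linear map
$$\Lambda_j:U_j\ni f\longmapsto\big(\pi_{j-2}Q_n(\nu)f\big)_{0\le n\le j-2,\ n\equiv j\ (2)}$$
is injective. Here $Q_n$ is extended by zero outside $V_n$. The map involves only $\nu_p$ with $p\le2j-2$.

*Proof.* The last claim is (R2). At $\nu=1$ the kernel is $H_j$. Apply Lemma 4 along $\nu=1+\varepsilon(\eta_2+\eta_3)$, with $\eta_p\in H_p$. It suffices to show that $f\in H_j$ vanishes whenever
$$Q_n^{j-2,j}(\eta_2+\eta_3)f=b_{j-2,n}f'\qquad(n=j-2,\ j-4)$$
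for some real $f'\in H_{j-2}$.

The real parts and Lemma 3(a) show that $f$ annihilates $\eta_2\cdot H_{j-2}^{\mathbb C}$. The imaginary part for $n=j-2$ and Lemma 3(b) show that $f$ annihilates $\operatorname{Jac}(\eta_3,H_{j-2}^{\mathbb C})$.

For generic real $\eta_2,\eta_3$, these two spaces span $H_j^{\mathbb C}$. This is a rank condition, so we may check it at the complex point $\eta_2=t^4$, $\eta_3=s^6$. There the two spaces are the forms divisible by $t^4$ and by $s^5$. Every monomial of degree $2j\ge8$ lies in one of them. ∎

Take $\nu$ generic, so that all $B_n$ are positive definite, all $\Lambda_j$ are injective, and the part of $\nu$ of degree at most $10$ is very good for band limit five.

Set $G_n=0$ for $n>L$. From the moments, compute
$$C_j=\ker\operatorname{Re}G_{j+2}=(AV_{j+2})^\perp.$$
For $c\in C_j$, the part of $A^Tc$ with the parity of $j$ is $f_j(c):=\pi_jA^Tc$. The map $f_j:C_j\to U_j$ is onto, because $A$ is injective on each parity.

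**Base case.** Choose a $21\times K$ matrix $\Pi_0$ with rows in $C_4$, and a $21\times K$ matrix $\Pi_1$ with rows in $C_5$. Choose them so that $\Pi_i(\operatorname{Re}G_i)\Pi_i^T$ has rank $\dim U_4=15$ for $i=0$, and rank $\dim U_5=21$ for $i=1$.

Let $\tilde A$ equal $\Pi_0A$ on $U_4$ and $\Pi_1A$ on $U_5$. This is a volume with band limit five and 21 shells, injective on each parity. Its value of $\Phi$ is known: it consists of $\Pi_0m_0$ and the matrices $\Pi_iG_n\Pi_i^T$ with $n\le5$ and $i\equiv n\pmod 2$.

Solve these equations, subject to the constraint that the distribution coefficients lie in the set $\mathcal C$ for band limit five. This is a semialgebraic problem of fixed size.

By Proposition 6, every solution is the corresponding reduction of a volume equivalent to $F$ or to $2m_0-F$. Each of those full volumes has the same $\Phi$ and satisfies the same rank hypotheses. After renaming that volume $F$, we know $f_4$ and $f_5$.

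**Induction.** Let $j\ge6$, and suppose $f_{j-1}$ and $f_{j-2}$ are known. Since $f_{j-1}$ is onto, the restriction of the form $G_{j-1}$ to $C_{j-1}$ gives $\mathcal T_{j-1}(\nu)$. This gives $\nu_p$ for all $p\le2j-2$, and hence $\Lambda_j$.

For $c\in C_j$, $c'\in C_{j-2}$ and $n\equiv j\pmod 2$,
$$c'^TG_nc=f_{j-2}(c')^TQ_n(\nu)f_j(c).$$
Since $f_{j-2}$ is onto, these numbers give $\Lambda_jf_j(c)$. By Lemma 7, a linear system then gives $f_j(c)$.

Since $C_{L-1}=C_L=\mathbb R^K$, the maps $f_{L-1}$ and $f_L$ give $A$. Then $G_L$ gives the rest of $\nu$. If $m_2\ne0$, the linear computation in the proof of Theorem 1(a) selects the correct member of $\{F,2m_0-F\}$. All linear systems used have polynomial size.

**Uniqueness.** Consider any competing model. As before, $\sigma'=\sigma$. The ranks of the matrices $\operatorname{Re}G_n$ force $A'$ to be injective on each parity, and each $B_n(\nu')$ to be positive definite. So the same reduction applies to the competitor.

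Proposition 6 identifies the two base cases, up to equivalence and $F\mapsto2m_0-F$. At every later step, both models solve the same injective linear system. ∎

## 6. Proof of Theorem 4

Let $\mathcal M(A,\rho)$ be the vector of first and second clean moments. Let $\hat{\mathcal M}$ be the empirical moments, with the noise covariance subtracted. Then
$$\mathbb E\|\hat{\mathcal M}-\mathcal M(A,\rho)\|^2\le C\sigma^4/N.$$
Following [1], let $(\hat A,\hat\rho)$ minimize $\|\mathcal M(A',\rho')-\hat{\mathcal M}\|$. The minimum is over $A'$ in a fixed closed ball centred at zero and containing $A$, and over all probability laws $\rho'$. This parameter set is compact, with the weak topology on laws.

**(a)** By Proposition 6, generic fibres of $\Phi$ over the interior of $\mathcal C$ are finite unions of $SO(3)$-orbits. So the derivative of $\Phi$ generically has nullity three. The constant rank theorem then gives
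$$d(A',A)\le C\|\Phi(A',\nu')-\Phi(A,\nu)\|$$
for $(A',\nu')$ near a generic $(A,\nu)$.

We claim that, on the whole parameter set,
$$d(A',A)\le C\|\mathcal M(A',\rho')-\mathcal M(A,\rho)\|.\tag{9}$$
Otherwise there is a sequence of models along which the ratio of the two sides tends to infinity. A subsequence converges to a model with the same moments as $(A,\rho)$. By Theorem 1(a), after one fixed equivalence, its pairs $(A',\nu')$ converge to $(A,\nu)$. This contradicts the local bound, because $\Phi$ is part of $\mathcal M$.

By minimality,
$$\|\mathcal M(\hat A,\hat\rho)-\mathcal M(A,\rho)\|\le2\|\hat{\mathcal M}-\mathcal M(A,\rho)\|.$$
Together with (9), this proves (a).

**(b)** We use the standard moment expansion of the $\chi^2$-divergence [3, 11]. Let $x,x'$ be bounded clean images with a common mean, translated to be zero. Let $p,p'$ be the densities of the noisy images, and let $\phi_\sigma$ be the noise density. Jensen's inequality gives $p\ge c\,\phi_\sigma$ for $\sigma\ge1$. Therefore
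$$\chi^2(p'\,\|\,p)\le C\int\frac{(p-p')^2}{\phi_\sigma}=C\sum_{k\ge2}\frac{\|\mathbb Ex^{\otimes k}-\mathbb Ex'^{\otimes k}\|^2}{k!\,\sigma^{2k}}.\tag{10}$$

The real and imaginary parts of the vectors $\mathbb E\,D(R)w_n$ span a space of dimension at most $2L+1$. The maps $V\to\mathbb R^K$ that vanish on this span form a space of dimension at least $KL^2>3$. Choose a unit vector $Z$ in that space, orthogonal to the orbit of $A$.

The model $(A+tZ,\rho)$ has the same mean image as $(A,\rho)$, and $d(A+tZ,A)=t$ for small $t>0$. Their $k$th moments differ by at most $tC^k$. So (10) gives $\chi^2\le Ct^2/\sigma^4$. Take $t=c\min(1,\sigma^2/\sqrt N)$ and apply Le Cam's two-point bound.

**(c)** The map $F\mapsto2m_0-F$ is a polynomial involution on pairs $(A,\nu)$ that preserves $\Phi$. So the proof of (a) applies with the union of the two orbits as its target.

The two models share their first two moments, so (10) gives $\chi^2=O(\sigma^{-6})$. When $N=o(\sigma^6)$, the total variation distance between their $N$-sample laws tends to zero. ∎

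## 7. Tilted specimens and the number of shells

**One tilt suffices.** Let $R=R_0R_\tau$. Here $R_0$ is in-plane uniform with coefficients $\nu^0$, and $R_\tau$ is the rotation by a fixed angle $\tau$ about $e_1$. Averaging over the in-plane angle gives
$$\nu_p=P_p(\cos\tau)\,\nu_p^0,\qquad\mathbb E\,F(Ru_\varphi)=\sum_{l\le L}P_l(\sin\tau\sin\varphi)\,A\nu_l^0.$$
The degree-two term contributes $-\tfrac38\sin^2\tau\,A\nu_2^0$ to $m_2$.

Suppose $\sin\tau\prod_{p\le2L}P_p(\cos\tau)\ne0$, which excludes finitely many angles. Then $\nu^0\mapsto\nu$ is invertible, and $m_2$ is a nonzero polynomial in $(A,\nu^0)$. So Theorem 1(a) applies to generic $(A,\nu^0)$. The angle $\tau$ need not be known.

This example also shows that $m_2$ is a nonzero polynomial in $A$ and the Fourier coefficients of $\rho$. Hence Theorem 1(a) applies to generic laws on $SO(3)$.

**Linearly many shells are necessary under in-plane uniformity.** In this case the moments reduce to $\Phi$, which has $K+K(K+1)/2+LK^2$ real coordinates. The volume has $K(L+1)^2$ parameters.

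If $K\le L$, the parameters outnumber the coordinates by at least $K(3L-1)/2>3$. A generic volume then shares its two moments with infinitely many inequivalent volumes, even when $\rho$ is known.
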